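# Reaching the Power Limit of Energy Scavengers without Control

Claude

*Autonomous unpublished manuscript*

**Abstract** A beam-mass system with a bounded stroke can draw only a limited power from a vibration source. Existing designs approach this limit by sensing the source and switching a latch, or by being tuned to one sinusoid. In this paper, it is shown that fixed passive elements can suffice: a stiff beam, and an attracting magnet and a nonlinear damper at each end of the stroke. For every stationary Gaussian source with a rational spectrum, the design is proved to deliver an explicit fraction of the limit for all causal scavengers, active ones included, as the beam is stiffened and the parasitic loss is reduced. The fraction is one for exponentially correlated sources and for a family of resonant sources of arbitrary frequency and bandwidth. It is at least $4/5$ for every second-order band-pass source. Moreover, a single design comes arbitrarily close to the limit for all sinusoids in prescribed ranges of amplitude and frequency.

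**Keywords:** Energy scavengers, Beam-mass systems, Permanent magnets, Nonlinear damping, Random vibration, Fundamental limits

## 1. Introduction

Magnets are widely used to shape the restoring force of vibration energy scavengers. In (Shahruz, 2007), attracting magnets soften a cantilever beam, and simulations with white noise show that its root-mean-square displacement grows by a factor of up to $4.56$. Bistable designs followed; see, e.g., (Cottone, et al., 2009), (Ramlan, et al., 2010). A larger displacement, however, need not mean more power. The power supplied by ideal white noise does not depend on the restoring force (Halvorsen, 2013), (Langley, 2014). Furthermore, the stroke of a real device is bounded.

The proper benchmark is thus the largest power available within a given stroke. For sinusoidal sources, see (Mitcheson, et al., 2004), (Halvorsen, et al., 2013). For differentiable sources, it is shown in (Hosseinloo and Turitsyn, 2015a) that the best motion rests at one end of the stroke and jumps to the other at each extremum of the excitation.

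This motion has been imitated by a latch that is released on a signal (Hosseinloo and Turitsyn, 2015a), by a switched electromagnet (Hosseinloo and Turitsyn, 2015b), and by an electrostatic transducer run by a finite-state controller (Karami, et al., 2020). All three need a sensor and control logic, and their performance is assessed by simulation. The Coulomb-force parametric generator (Mitcheson, et al., 2004) is simpler, but its holding force must be matched to the amplitude of the source, and the source displacement must be large compared with the stroke.

It is proved here that the limit can be approached with no sensor, controller, or power supply. The force on the proof mass is a fixed function of its position and velocity, and the stroke is arbitrary. Several ingredients are known: latching (Budal and Falnes, 1980), its use with a fast spring (Hosseinloo and Turitsyn, 2015a), end stops that extract power (Le, et al., 2012), and cubic damping (Ghandchi Tehrani and Elliott, 2014). The contributions are an end stop that determines the release time by itself, and a proof of the resulting power.

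Section 2 gives the model and the power limit. Section 3 presents the design and analyzes it, first for random and then for deterministic sources. Section 4 discusses the scope of the results.

## 2. A mathematical model and the power limit

Let the equation for the tip displacement $y$ in (Shahruz, 2007, Eq. (13)) be divided by the modal mass, and let its damping be split into a parasitic part and the force of the transducer. In dimensionless variables, the result is

$$\ddot y(t)+\gamma\dot y(t)+F_s(y(t))+F_e(y(t),\dot y(t))=g(t), \tag{1}$$

for all $t\ge0$. Here, $\gamma\ge0$, the excitation $g$ is proportional to the acceleration of the source, and $F_s=U'$ is the restoring force, where $U$ is bounded below and $U(0)=0$. The velocity is denoted by $v=\dot y$. The scavenger is called *passive* if $vF_e(y,v)\ge0$ everywhere. The stroke is restricted by $|y|\le L$.

The scavenged energy and the mean power are

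$$H(s_1,s_2):=\int_{s_1}^{s_2}F_e\,v\,dt,\qquad P:=\liminf_{T\to\infty}\frac{\mathbb E\,H(0,T)}{T}.$$

Multiplying Eq. (1) by $v$ yields

$$H(s_1,s_2)=\int_{s_1}^{s_2}(gv-\gamma v^2)\,dt-\Big[\tfrac12v^2+U(y)\Big]_{s_1}^{s_2}. \tag{2}$$

Random sources are assumed to satisfy two conditions.

**(A1)** The excitation obeys $dg=b\,dt+\beta\,dB$. Here, $\beta\ge0$ is a constant, $B$ is a Brownian motion with respect to a filtration to which $g$ and $b$ are adapted, and $(g,b)$ is a zero-mean stationary Gaussian process on $\mathbb R$.

**(A2)** The excitation has a spectral density $S$, normalized by $\sigma^2:=\mathbb Eg^2=\frac1{2\pi}\int_{\mathbb R}S\,d\omega$. For some $S_0>0$ and $N\ge0$, it satisfies $S(\omega)\ge S_0\omega^{-N}$ for all large $\omega$.

Every nonzero output of a stable, strictly proper, finite-dimensional filter driven by Gaussian white noise satisfies both conditions. If $g$ is differentiable, then $b=\dot g$ and $\beta=0$. The standard deviation of a stationary process $x$ is denoted by $\sigma_x$. A motion is called *causal* if it is adapted to the filtration in (A1).

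**Proposition 2.1:** Every causal, absolutely continuous motion with $|y|\le L$ satisfies

$$\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T gv\,dt\le P_{\max}:=L\,\mathbb E|b|=\sqrt{2/\pi}\;L\sigma_b. \tag{3}$$

**Proof:** Since $y$ is continuous and of finite variation,

$$\int_{s_1}^{s_2}gv\,dt=\big[gy\big]_{s_1}^{s_2}-\int_{s_1}^{s_2}yb\,dt-\beta\int_{s_1}^{s_2}y\,dB. \tag{4}$$

The last term has zero mean. Hence, the mean of the left-hand side is at most $2L\,\mathbb E|g|+L(s_2-s_1)\mathbb E|b|$. □

Inequality (3) bounds the work done by the source. It therefore bounds the net output of every causal scavenger, active or passive. For differentiable $g$, it is the bound $L\,\mathbb E|\dot g|$ of (Hosseinloo and Turitsyn, 2015a), obtained by the same integration by parts. That bound is infinite when $\beta>0$, whereas $P_{\max}$ is finite.

## 3. A passive scavenger with latching magnets

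### 3.1. The design

The design has three positive parameters: a rate $a$, a holding force $h$, and a large natural frequency $\Omega$. Let

$$R:=L-\Omega^{-1},\qquad c:=\Omega^4,\qquad 0\le\gamma\le\Omega^{-3}.$$

In the *gap* $|y|<R$, only the beam acts:

$$F_s(y)=\Omega^2y,\qquad F_e(y,v)=0. \tag{5}$$

In the *right end zone*, where $y=R+u$ and $0\le u<\Omega^{-1}$, let

$$F_s=-h+acu+F_b(u),\qquad F_e=(c+a-\gamma)v+c^2v_+^3, \tag{6}$$

where $v_+:=\max\{v,0\}$ and $F_b(u):=(2\Omega u-1)_+/(1-\Omega u)$. The left end zone is defined by $F_s(-y)=-F_s(y)$ and $F_e(-y,-v)=-F_e(y,v)$.

The scavenger is passive. In each end zone, a short-range magnet cancels the force of the beam and exceeds it by $h$. The remaining terms of $F_s$ represent an end stop. The potential of $F_b$ is infinite at $|y|=L$, so the stroke constraint always holds.

To see how the design works, let $w:=v+cu$. In the right end zone, Eq. (1) becomes

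$$\dot w+aw=g+h-c^2v_+^3-F_b(u). \tag{7}$$

The cubic term absorbs the momentum of the arriving mass and then becomes negligible. Thereafter, $w$ nearly follows the filtered excitation $z$, defined by

$$\dot z+az=g. \tag{8}$$

The mass leaves when $w$ changes sign, and the beam carries it quickly to the other end. It will be shown that, as a result, $y\approx L\,\mathrm{sgn}\,z$.

The forces are discontinuous at $|y|=R$, so the motion is pieced together as follows. Equation (5) is used until $|y|$ reaches $R$; this is an *entry*. Equation (6), or its mirror image, is then used until the first instant after which its solution would move into the gap; this is a *release*. At a release from the right, either $v<0$, or $v=0$ and $g+h\le0$. In both cases, the solution under Eq. (5) does move into the gap.

For continuous $g$, this rule defines a unique causal motion for all $t\ge0$. Indeed, Eq. (2) bounds the energy on finite intervals. Thus, switching times could accumulate only at one side, say at $y=R$. At the leftmost point of each visit to the gap, $g\ge\Omega^2y$. At the rightmost point of each visit to the zone, $g\le-h+acu+F_b(u)$. At an accumulation time, these give $g\ge\Omega^2R$ and $g\le-h$, which is impossible.

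### 3.2. Dynamics of the proof mass

Let $M:=\Omega^{1/4}$ and $\theta:=\Omega^{-1/2}$, and fix a solution $z$ of Eq. (8). The source is called *regular* on an interval if, on that interval,

$$|g|\le M,\qquad |z|\le M,\qquad |g(t)-g(s)|\le h/8\quad\text{whenever }|t-s|\le\theta. \tag{9}$$

In this subsection, an entry occurs at time $t_0$, the source is regular on $[t_0,t_f+1]$, and all statements concern times up to $t_f$. The frequency $\Omega$ exceeds a threshold that depends only on $a$, $h$, and $L$. The first two lemmas are stated for the right side and hold for the left by symmetry.

**Lemma 3.1:** Let the mass enter the right end zone at $t_0$ with any velocity $v\ge0$. Let $t_0'\ge t_0$ be the first time at which $v\le\Omega^{-3}$, and let $t_1$ be the release time. Then:

(i) $t_0'-t_0\le\Omega^{-2}$ and $0\le w(t_0')\le2/\Omega$;

(ii) on $[t_0',t_1]$, $|v|\le\Omega^{-3}$, $cu\le(M+h)/a$, and $h-\Omega^{-1}\le\dot w+aw-g\le h$;

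(iii) $g(t_1)<-5h/8$.

**Proof:** (i) If $u\ge0$ and $v\ge\Omega^{-3}$, then $cv\ge\Omega\ge M+h$, and hence

$$\dot v\le-c^2v^3. \tag{10}$$

Whatever its initial value, $v$ therefore falls to $\Omega^{-3}$ within the time $\int_{\Omega^{-3}}^\infty c^{-2}v^{-3}dv=\Omega^{-2}/2$. The distance covered is at most $\int_{\Omega^{-3}}^\infty c^{-2}v^{-2}dv=\Omega^{-5}$. This proves (i).

(ii) By inequality (10), $v\le\Omega^{-3}$ persists after $t_0'$, so $c^2v_+^3\le\Omega^{-1}$. Equation (7) gives $w\le(M+h)/a$, and then $\dot u+cu=w$ gives $cu\le(M+h)/a$. Thus $u<1/(2\Omega)$ and $F_b(u)=0$, which proves the bounds on $\dot w+aw-g$. Finally, $\dot v\ge-(c+a)v-3M$, so $v\ge-3M/c\ge-\Omega^{-3}$.

(iii) Suppose that $g(t_1)\ge-5h/8$. If $t_1=t_0'$, then $u=v=0$ and $\ddot u=g+h>0$ at $t_1$, so no release occurs. Hence, $t_1>t_0'$.

Let $s:=\max\{t_0',t_1-\theta\}$. On $[s,t_1]$, conditions (9) give $g\ge-3h/4$, so $\dot w+aw\ge h/8$. Since $w(t_1)=v(t_1)\le0$, integrating backward yields

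$$w(t)\le-\frac h8\,(t_1-t),$$

for all $t\in[s,t_1]$. As $w(t_0')\ge0$, it follows that $s=t_1-\theta$. Integrating $\dot u+cu=w$ now gives

$$0=e^{c\theta}u(t_1)\le\frac1\Omega-\frac h8\int_0^\theta(\theta-r)e^{cr}dr=\frac1\Omega-\frac{h(e^{c\theta}-1-c\theta)}{8c^2}.$$

The right-hand side is negative because $c\theta=\Omega^{7/2}$. This is a contradiction. □

**Lemma 3.2:** After the release in Lemma 3.1, the mass crosses the gap and enters the left end zone within the time $\pi/\Omega$. Its speed is at most $2\Omega L$.

**Proof:** By Lemma 3.1(iii), $g\le-h/2$ on $[t_1,t_1+\theta]$. While the mass moves leftward in the gap during this interval,

$$\frac d{dt}(v^2+\Omega^2y^2)=2|v|\,(|g|-\gamma|v|).$$

Hence, $v^2\le\Omega^{-6}+\Omega^2R^2+4RM\le4\Omega^2L^2$. This implies $\gamma|v|\le h/4$, and the same identity then gives

$$v^2\ge\Omega^2(R^2-y^2)+\frac h2(R-y).$$

The mass therefore cannot stop before $y=-R$. The crossing time is at most $\Omega^{-1}\int_{-R}^R(R^2-y^2)^{-1/2}dy=\pi/\Omega$, which is less than $\theta$. □

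By these lemmas, the mass alternates between the end zones after a single entry. The timing of the alternation is determined next.

**Lemma 3.3:** For all $t\ge t_0+a^{-1}\ln\Omega$,

$$|z(t)|>2h/a\quad\Longrightarrow\quad|y(t)-L\,\mathrm{sgn}\,z(t)|\le\Omega^{-1}. \tag{11}$$

**Proof:** The intervals $[t_0',t_1]$ of Lemma 3.1, for all visits to either zone, are called *holds*. The intervals between them are called *flights*. A flight lasts at most $\pi/\Omega+\Omega^{-2}\le4/\Omega$. By Lemma 3.1(iii), $g$ differs by more than $h$ at consecutive releases. Consecutive flights thus begin more than $\theta$ apart.

Define $\tilde w:=v+c(y-R)$ during right holds, $\tilde w:=v+c(y+R)$ during left holds, and $\tilde w:=0$ during flights. Let $e:=\tilde w-z$.

During holds, $|\dot e+ae|\le h$. During flights, $|\dot e+ae|=|g|\le M$. The jump of $e$ is at most $\Omega^{-3}$ at the beginning of a flight and at most $2/\Omega$ at its end. Each flight therefore contributes an impulse of at most $5M/\Omega$ to $\dot e+ae$. Summing the exponentially weighted impulses gives

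$$|e(t)|\le(M+1)e^{-a(t-t_0')}+\frac ha+\frac{5M}\Omega\Big(1+\frac1{1-e^{-a\theta}}\Big).$$

For the stated times, the first term is $O(\Omega^{-3/4})$ and the last is $O(\Omega^{-1/4})$. Hence, $|e|\le3h/(2a)$.

If $z>2h/a$, then $\tilde w>h/(2a)>\Omega^{-3}$. But $\tilde w\le\Omega^{-3}$ during flights and left holds. The mass is thus in the right end zone. The case $z<-2h/a$ is symmetric. □

The lemmas yield a lower bound on the scavenged energy. Let $g$ satisfy (A1), or let it be continuously differentiable with $b=\dot g$ and $\beta=0$. Define

$$\psi:=\begin{cases}-Lb\,\mathrm{sgn}\,z,&|z|>2h/a,\\-L|b|,&|z|\le2h/a.\end{cases} \tag{12}$$

Let $t_0+a^{-1}\ln\Omega\le s_1<s_2\le t_f$. On $[s_1,s_2]$, implication (11) gives $-yb\ge\psi-|b|/\Omega$. Lemmas 3.1 and 3.2 give $\gamma v^2\le4L^2/\Omega$ and $0\le\frac12v^2+U\le3\Omega^2L^2$. Substituting these bounds and $|gy|\le LM$ in Eqs. (2) and (4) yields

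$$H(s_1,s_2)\ge\int_{s_1}^{s_2}\Big(\psi-\frac{|b|+4L^2}\Omega\Big)dt-\beta\int_{s_1}^{s_2}y\,dB-4\Omega^2L^2. \tag{13}$$

### 3.3. Random vibration sources

A Gaussian source is occasionally irregular, and the mass may then be stranded in the gap. It must be shown that the scavenger recovers, and that such episodes cost little.

Let $z$ be the stationary solution of Eq. (8). Define the figure of merit

$$\rho(a):=-\frac{\mathbb E[bz]}{\sigma_b\sigma_z}. \tag{14}$$

Stationarity of $gz$ gives $-\mathbb E[bz]=\mathbb E[g\dot z]$, and stationarity of $z^2$ gives $\mathbb E[gz]=a\sigma_z^2$. Therefore,

$$\rho(a)=\frac{\sigma^2-aZ(a)}{\sigma_b\sqrt{Z(a)/a}},\qquad Z(a):=\mathbb E[gz]=\int_0^\infty\mathbb E[g(t)g(0)]\,e^{-at}dt. \tag{15}$$

The numerator equals $\mathbb E\dot z^2$, so $0<\rho(a)\le1$.

**Theorem 3.1:** Let (A1) and (A2) hold, and let $L$, $a$, and $\varepsilon$ be positive. There exist $h>0$ and $\Omega_0$ such that, for all $\Omega\ge\Omega_0$, all $0\le\gamma\le\Omega^{-N-3}$, and every initial state with $|y(0)|<L$, the passive scavenger (5)–(6) satisfies

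$$(\rho(a)-\varepsilon)\,P_{\max}\le P\le P_{\max}. \tag{16}$$

**Proof:** The upper bound follows from Eq. (2) and Proposition 2.1. For the lower bound, fix $h$, let $T_1:=\Omega^{N+3}$ and $T_2:=\Omega T_1$, and consider the block of time $[0,T_2]$. The state at the beginning of the block is arbitrary and may depend on the past of $g$.

*Step 1: Three likely events.* Let $\chi(t):=\sin^2(\pi t/T_1)$ on $[T_1,2T_1]$ and $\chi:=0$ elsewhere. Let $\phi(t):=\chi(t)\cos\Omega t$. Define the following events:

- $\mathcal E_1$: the source is regular on $[0,T_2+1]$;
- $\mathcal E_2$: on $[T_1/2,T_1-1]$, $z$ takes a value above $2h/a+2$ and a value below $-2h/a-2$;
- $\mathcal E_3$: $\left|\int g\phi\,dt\right|>6L\Omega$.

It is claimed that the probability of each tends to one as $\Omega\to\infty$.

For $\mathcal E_1$, cover $[0,T_2+1]$ by $O(\Omega^{N+5})$ intervals of length $2\theta$, so that any two times at most $\theta$ apart lie in one of them. By (A1), the oscillation of $g$ on such an interval has $k$-th moment $O(\Omega^{-k/4})$, for every $k\ge1$. The maxima of $|g|$ and $|z|$ on it have bounded moments of all orders. By Markov's inequality, the probability that $\mathcal E_1$ fails is $O(\Omega^{N+5-k/4})$, which tends to zero for large $k$.

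For $\mathcal E_2$, recall that a stationary Gaussian process whose spectral measure has no atoms is ergodic (Maruyama, 1949). This applies to $z$, and $\sigma_z>0$. The claim follows since $T_1\to\infty$.

For $\mathcal E_3$, let a hat denote the Fourier transform, and note that

$$\|\chi\|_1=T_1/2,\qquad\|\dot\chi\|_1=2,\qquad\|\ddot\chi\|_1=4\pi/T_1.$$

If $|\omega-\Omega|\le1/T_1$, then $|\hat\chi(\omega-\Omega)|\ge(T_1/2)\cos(1/2)$ and $|\hat\chi(\omega+\Omega)|\le2/\Omega$. Hence, $|\hat\phi(\omega)|\ge T_1/5$. By (A2), the Gaussian variable $\int g\phi\,dt$ has variance

$$\frac1{2\pi}\int S|\hat\phi|^2d\omega\ge\frac{S_0(2\Omega)^{-N}T_1}{25\pi}=\frac{2^{-N}S_0}{25\pi}\,\Omega^3.$$

The probability that $\mathcal E_3$ fails is thus $O(\Omega^{-1/2})$.

*Step 2: On $\mathcal E:=\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$, an entry occurs in $[0,2T_1]$.* Suppose first that the mass remains in the right end zone throughout $[0,T_1]$. By inequality (10), $v(1)\le\Omega^{-3}$, so $w(1)\le\Omega^3+1$. By Eqs. (7) and (8),

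$$\frac d{dt}(w-z)+a(w-z)\le h.$$

Hence, $w\le z+2h/a$ on $[T_1/2,T_1]$. Since $|\dot z|\le(1+a)M\le1/\theta$, the event $\mathcal E_2$ provides an interval of length $\theta$ on which $w\le-1$. At the end of this interval, $\dot u+cu=w$ gives

$$u\le\frac{e^{-c\theta}}\Omega-\frac{1-e^{-c\theta}}c<0,$$

which is a contradiction. The left end zone is treated likewise. The mass is therefore in the gap at some time in $[0,T_1]$.

Suppose next that it remains in the gap throughout $[T_1,2T_1]$. Multiplying Eq. (1) by $\phi$ and integrating by parts gives

$$\Big|\int g\phi\,dt\Big|\le L\,\|\ddot\phi-\gamma\dot\phi+\Omega^2\phi\|_1\le L\Big(\frac{4\pi}{T_1}+4\Omega+2\gamma+\frac{\gamma\Omega T_1}2\Big)\le6L\Omega,$$

because $\gamma T_1\le1$. This contradicts $\mathcal E_3$. An entry thus occurs in $[0,2T_1]$.

*Step 3: The energy scavenged in a block.* On $\mathcal E$, inequality (13) holds with $s_1=3T_1$ and $s_2=T_2$. On all other parts of the block, and off $\mathcal E$, the scavenged energy is nonnegative by passivity.

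The stochastic integral in (13) has root-mean-square value at most $L\sqrt{T_2}$. Taking expectations and using the Cauchy–Schwarz inequality gives

$$\frac{\mathbb E\,H(0,T_2)}{T_2}\ge\Big(1-\frac3\Omega\Big)\Big(\mathbb E\psi-L\sigma_b\sqrt{1-\Pr(\mathcal E)}-\frac{\mathbb E|b|+4L^2}\Omega\Big)-\frac{\beta L}{\sqrt{T_2}}-\frac{4\Omega^2L^2}{T_2}.$$

The right-hand side does not depend on the state at the beginning of the block, and it tends to $\mathbb E\psi$ as $\Omega\to\infty$. By stationarity, the same bound holds for every block $[jT_2,(j+1)T_2]$. Since $H(0,T)$ is nondecreasing in $T$, the right-hand side is also a lower bound on $P$.

Finally, let $h\to0$. By dominated convergence and the joint normality of $b$ and $z$,

$$\mathbb E\psi\to-L\,\mathbb E[b\,\mathrm{sgn}\,z]=-\sqrt{2/\pi}\;L\,\frac{\mathbb E[bz]}{\sigma_z}=\rho(a)P_{\max}.$$

Choosing first $h$ and then $\Omega_0$ proves (16). □

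Theorem 3.1 is now applied to three families of sources.

**Example 3.1:** Let $g$ have covariance $\sigma^2e^{-\lambda|t|}$, as in (Cottone, et al., 2009). Then $b=-\lambda g$ and $Z(a)=\sigma^2/(a+\lambda)$, so

$$\rho(a)=\sqrt{\frac a{a+\lambda}}.$$

This tends to one as $a\to\infty$. Hence, the supremum of the power over all causal scavengers is exactly

$$P_{\max}=\sqrt{2/\pi}\;\lambda L\sigma, \tag{17}$$

and the supremum over passive scavengers of the form (5)–(6) is the same. □

**Example 3.2:** For $\omega_0,\alpha,\beta>0$, consider the spectral density

$$S(\omega)=\frac{\beta^2(\omega^2+\alpha^2)}{(\omega_0^2-\omega^2)^2+\alpha^2\omega^2}.$$

For small $\alpha$, it has a peak of width about $\alpha$ near $\omega_0$. The source is generated by $dg=-\omega_0^2q\,dt+\beta\,dB$ and $\dot q+\alpha q=g$.

The choice $a=\alpha$ gives $z=q$ and $b=-\omega_0^2z$. Thus, $\rho(\alpha)=1$. For every frequency, bandwidth, and stroke, passive scavengers come arbitrarily close to the best active scavenger. □

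**Example 3.3:** Consider the band-pass source $dg=-(2\zeta g+q)\,dt+\beta\,dB$, $\dot q=g$, whose center frequency is scaled to one. Here, $\sigma_b^2=(1+4\zeta^2)\sigma^2$ and $Z(a)=\sigma^2a/(a^2+2\zeta a+1)$. By Eq. (15),

$$\rho^2(a)=\frac{(2\zeta a+1)^2}{(a^2+2\zeta a+1)(1+4\zeta^2)}.$$

For $\zeta^2<1/2$, the choice $a=\zeta/(1-2\zeta^2)$ gives

$$\rho^2=\frac1{(1-\zeta^2)(1+4\zeta^2)}\ge\frac{16}{25}.$$

For $\zeta^2\ge1/2$, letting $a\to\infty$ gives $\rho^2\to4\zeta^2/(1+4\zeta^2)\ge2/3$. Therefore, $\sup_a\rho(a)\ge4/5$ for every bandwidth. For $\zeta=0.05$, the fraction exceeds $0.996$. □

### 3.4. One design for many sources

For a bounded, continuously differentiable source, Eq. (4) shows that the power limit is $L$ times the time average of $|\dot g|$. The next result bounds the shortfall from this limit without any statistical assumption.

**Theorem 3.2:** Let $L$, $a$, $h$, and $K$ be positive. For all sufficiently large $\Omega$ and all $0\le\gamma\le\Omega^{-3}$, the following holds. Let $g$ be any continuously differentiable source with $|g|,|\dot g|\le K$, let $z$ solve Eq. (8) with $|z(0)|\le K/a$, and let the mass start at rest at $y=R$. Then, for every $\kappa>0$,

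$$\limsup_{T\to\infty}\frac1T\Big(L\int_0^T|\dot g|\,dt-H(0,T)\Big)\le2L\limsup_{T\to\infty}\frac1T\int_0^T|\dot g+\kappa z|\,dt+\frac{4L\kappa h}a+\frac{K+4L^2}\Omega. \tag{18}$$

**Proof:** For large $\Omega$, every such source is regular on $[0,\infty)$. The initial state is an entry. Hence, inequality (13) holds with $s_1=a^{-1}\ln\Omega$ and any $s_2>s_1$.

If $|z|>2h/a$ and $\dot gz\le0$, then $\psi=L|\dot g|$. Otherwise, $\psi=-L|\dot g|$ and $|\dot g|\le|\dot g+\kappa z|+2\kappa h/a$. In all cases,

$$\psi\ge L|\dot g|-2L|\dot g+\kappa z|-4L\kappa h/a.$$

Substituting this in (13) proves (18). □

The scavenger does not depend on $\kappa$, so $\kappa$ can be chosen separately for each source.

**Example 3.4:** Let $g=A\cos(\omega t+\varphi)$, where $A\in[A_1,A_2]$ and $\omega\in[\omega_1,\omega_2]$, with $A_1,\omega_1>0$. The power limit is $2LA\omega/\pi$.

Let $z$ be the periodic solution of Eq. (8), and let $\kappa=\omega^2$. The transfer function from $g$ to $\dot g+\kappa z$ has the value $i\omega a/(i\omega+a)$, whose modulus is at most $a$. By (18), with $K=A_2\max\{1,\omega_2\}$,

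$$P\ge\frac2\pi LA\omega-2LAa-\frac{4L\omega^2h}a-\frac{K+4L^2}\Omega.$$

Given $\varepsilon>0$, choose $a$ small, then $h$ small, and then $\Omega$ large. The resulting single scavenger delivers at least $1-\varepsilon$ times the limit for *every* amplitude and frequency in the given ranges.

The explanation is simple. For small $a$, the signal $z$ is nearly proportional to the velocity of the source. The velocity of a sinusoid vanishes at the peaks of its acceleration, whatever the amplitude and frequency. □

## 4. Remarks regarding the design

**1)** The gain over linear scavengers is unbounded. A linear scavenger with mobility $Y$ absorbs the power $\frac1{2\pi}\int S\,\mathrm{Re}\,Y\,d\omega$. Since $\mathrm{Re}\,Y\ge0$ and $\frac1{2\pi}\int\mathrm{Re}\,Y\,d\omega=\frac12$, this is at most $\frac12\max S$, even with an unlimited stroke. In Example 3.1, the ratio of the power in Eq. (17) to this value is $\sqrt{2/\pi}\,\lambda^2L/\sigma$, which grows in proportion to $L$. The bound $\frac12\max S$ is also given in (Langley, 2015) for nonlinear springs with linear damping. There is no conflict, since the damping in Eq. (6) is nonlinear.

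**2)** The theorems are asymptotic. They require a stiff beam, narrow end zones, and very small parasitic damping. The exponents of $\Omega$ were chosen to simplify the proofs and are not design recommendations. No simulation or experiment is reported.

**3)** The magnetic force is idealized as a step, and the transducer as lossless. Realizing the step by a finite collection of magnets is not addressed. The simulated efficiencies of almost $80\%$ in (Hosseinloo and Turitsyn, 2015a) and $68\%$ in (Karami, et al., 2020) include losses, so they are not directly comparable with the fractions obtained here.

**4)** In Theorem 3.1, the scavenger is started, and restarted after a failed crossing, by the small part of the spectrum near $\Omega$. This can take a long time. Placing the mass in an end zone at installation, as in Theorem 3.2, avoids the initial wait.

**5)** By Eq. (14), $\rho(a)=1$ exactly when $b$ is a negative multiple of $z$. For sources with $\sup_a\rho(a)<1$, it remains open whether some other passive scavenger of the form (1) can approach $P_{\max}$.

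## 5. Conclusions

A passive energy scavenger was designed and compared with the power limit for all causal devices of the same mass and stroke. Magnets hold the proof mass at the ends of the stroke. Nonlinear end stops absorb its energy and filter the excitation, and thereby determine when it is released.

For Gaussian sources, it was proved that the scavenger approaches at least the fraction $\rho(a)$ of the limit, from any initial state. The whole limit is approached for exponentially correlated sources and for a two-parameter family of resonant spectra, and at least $4/5$ of it for all second-order band-pass sources. For sinusoidal sources, one fixed design approaches the limit over any prescribed ranges of amplitude and frequency. Thus, for the first two families and for sinusoids, sensing and active control cannot increase the ideal power of a scavenger.
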